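# Information Aggregation with Non-Separable Securities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether strategic trading can reveal the value of a security that is not separable. Ostrovsky (2012) showed that such a security has, for some prior, an equilibrium in which nothing is learned. Later work restored aggregation by adding securities or by letting traders buy new signals. We show that aggregation can be an equilibrium outcome without either. Under the quadratic market scoring rule, the standard counterexamples, including the parity of any number of fair bits, have a Nash equilibrium in which the price reaches the true value in bounded time. This holds at the very prior at which myopic traders learn nothing, and for all nearby priors and securities. If traders can also talk to a mediator who has no information and no money, then *every* security has an aggregating equilibrium for almost every prior, and every event contract has one for every full-support prior. Both results hold for all discount factors in $(0,1)$.

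## 1 Introduction

Hayek (1945) argued that prices collect knowledge that no single trader has. The sharpest version of this claim for strategic traders is due to Ostrovsky (2012): the price of a *separable* security converges to its value in every Nash equilibrium. A security is non-separable if, at some prior, all traders always agree on its expected value although the value is uncertain. The standard example is the product of two independent fair signs, each observed by one trader.

Much less is known about non-separable securities. At the prior that creates the false agreement, one equilibrium reveals nothing. Ostrovsky (2012) leaves open what happens in mixed strategies at other priors, even at a small perturbation of the standard example. A basic part of this question is whether *any* equilibrium aggregates information. There is good reason to doubt it. Whoever reveals his sign first earns almost nothing and hands the whole profit to his rival. A lie costs him almost nothing, and he can later correct a badly wrong price.

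Our first result, Theorem 1, is that an aggregating equilibrium nevertheless exists. It exists even at the unperturbed prior, where no trader's signal says anything about the security. The price becomes exactly correct after a bounded number of periods, and the traders only announce prices. The theorem covers products of binary signals for any number of traders, together with all nearby securities and priors. Every non-separable security with two traders and binary signals is such a product.

Our second result, Theorem 2, covers arbitrary securities, arbitrary finite signal spaces and all smooth scoring rules. We let traders send unverifiable messages to a mediator who can only make public statements. Then an aggregating equilibrium exists for almost every prior. For a contract on an event, it exists for every full-support prior. In these environments, separability decides whether aggregation is guaranteed, but it does not decide whether aggregation is possible.

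Two limits should be stated at the outset. Our solution concept is Nash equilibrium, as in the aggregation theorems we build on, and we do not prove sequential rationality after deviations. We also do not know whether the mediator can be removed from Theorem 2 in general.

### 1.1 Literature

Our starting point is Galanis and Mikhalishchev (2024), who add costly signals to Ostrovsky's model and ask when *all* equilibria aggregate. Chen, Ruberry and Wortman Vaughan (2012) pursue the same goal by designing the set of securities. We keep the security and the information fixed and ask when *some* equilibrium aggregates. Theorem 1 applies to both examples of Galanis and Mikhalishchev, including the one for which arbitrarily cheap signals do not guarantee aggregation. We borrow their strategy of repeating the previous announcement and use it as a punishment.

Geanakoplos and Polemarchakis (1982), Ueda (2020) and Kong and Schoenebeck (2023) study false agreement among agents who do not lie. Ostrovsky (2012) shows that pure-strategy equilibria aggregate at generic priors, but not that they exist. Dimitrov and Sami (2008) and Chen et al. (2010) show that independent signals create an incentive to bluff. Anunrojwong et al. (2019) construct approximate equilibria of a three-move market, using small price changes as messages. Our equilibria are exact. This is essential with discounting, because any revelation that is postponed long enough has almost no effect on payoffs.

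Gradual revelation through mixed strategies goes back to Aumann and Maschler (1995), whose splitting of beliefs we use. See also Aumann and Hart (2003), Rosenberg, Solan and Vieille (2013) and Hörner and Skrzypacz (2016). The indifference that drives Theorem 1 resembles that of the insider in Kyle (1985). Our mediator is that of Forges (1986) and Myerson (1986).

Section 2 sets up the model and Section 3 states the results. Sections 4 and 5 explain the two constructions, and Section 6 lists open questions. The main proofs are in the Appendix.

## 2 The Model

### 2.1 Preliminaries

There are $n\ge2$ risk-neutral traders. Trader $i$ observes his *type* $\omega_i$, an element of a finite set $T_i$. The state space is $\Omega=T_1\times\dots\times T_n$, and the common prior $\mu$ has full support. This is the usual partition model, with the added assumption that every combination of types is possible. A security is a function $X:\Omega\to\mathbb R$. It is an *event contract* if it takes two values.

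### 2.2 Trading Environment

Trade follows the market scoring rule of Hanson (2003). Let $Y=[\min X,\max X]$ and fix an initial price $y_0\in Y$. In periods $k=1,2,\dots$ the traders move in the order $1,\dots,n,1,\dots$. The mover in period $k$ publicly announces a price $y_k\in Y$ and earns
$$\beta^k\big(s(y_k,X(\omega))-s(y_{k-1},X(\omega))\big),\qquad 0<\beta<1.$$

The scoring rule is *smooth*: $\partial s(y,x)/\partial y=w(y)(x-y)$ for a positive Lipschitz function $w$ on $Y$. The quadratic rule $s=-(x-y)^2$ and the bounded logarithmic rule are examples. Put
$$D(m,p)=\int_p^m w(y)(m-y)\,dy.$$
A trader whose expectation of $X$ is $m$ gains $D(m,p)-D(m,y)$ by moving the price from $p$ to $y$. The function $D$ lies between two positive multiples of $(m-p)^2$, and equals $(m-p)^2$ for the quadratic rule.

### 2.3 The Game

A strategy specifies a possibly random announcement as a function of the trader's type and history. Each trader maximizes his expected total payoff.

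In a *mediated game*, three things happen before each announcement. A mediator makes a public statement, the traders send it confidential messages from finite sets, and it makes a second public statement. Its statements follow a known random rule that depends only on past messages, statements and prices. It does not observe the state, make payments or restrict trades. A *mediated equilibrium* is a Nash equilibrium of some mediated game.

Our equilibria consist of a *script* and a punishment. If anyone announces a price that the script does not allow, all communication stops and everyone repeats the previous announcement forever. We call such a deviation *quitting*.

**Lemma 1.** *Suppose the price is $p$ and the mover's expectation of $X$ is $m$. In current value, the mover can secure $D(m,p)$ and every trader can secure $0$. Quitting yields at most $D(m,p)$.*

*Proof.* Always repeating the previous announcement earns $0$, and announcing $m$ first earns $D(m,p)$. A quitter learns nothing more. If he announces $y^0,y^1,\dots$, he earns $D(m,p)-(1-\beta^n)\sum_j\beta^{nj}D(m,y^j)$. ∎

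Both constructions use the following routine. In a *bet at price $y$*, the mover changes the price from $p$ to $y$, the other traders repeat $y$, and he then restores $p$. A bet takes $n+1$ periods, so consecutive bets belong to consecutive traders. It pays its owner $(1-\beta^n)(s(y,X)-s(p,X))$, valued at its first period, and pays the others nothing.

### 2.4 Information Aggregation and Separable Securities

**Definition 1.** Information *aggregates* if $y_k$ converges to $X(\omega)$ in probability.

**Definition 2.** Security $X$ is *non-separable at* $\nu\in\Delta(\Omega)$, with value $v$, if $\nu(X\neq v)>0$ and $E_\nu[X\mid\omega_i]=v$ almost surely for every $i$. It is *separable* if there is no such $\nu$.

**Definition 3.** A *product market* $(X^*,\mu^*)$ has types $x_i\in\{-a_i,b_i\}$, with $a_i,b_i>0$, and security $X^*=v+x_1x_2\cdots x_n$. Under $\mu^*$ the types are independent with mean zero.

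Clearly $X^*$ is non-separable at $\mu^*$, and myopic traders announce $v$ forever.

**Example 1.** With $a_i=b_i=1$, the security is the parity of $n$ fair bits. For $n=2$ this is, up to scale, Example 1 of Ostrovsky (2012) and Example 2 of Galanis and Mikhalishchev (2024). Example 1 of the latter paper is the product market with $v=3/2$, $x_1\in\{-1,1\}$ and $x_2\in\{-1/2,3/2\}$.

## 3 Main Results

The first result concerns the original game, with no mediator.

**Theorem 1.** *Fix a product market $(X^*,\mu^*)$, the quadratic scoring rule and any $\beta\in(0,1)$. There are an integer $K$ and an open neighbourhood of $(X^*,\mu^*)$ in $\mathbb R^\Omega\times\Delta(\Omega)$ with the following property. For every $(X,\mu)$ in the neighbourhood and every $y_0$, the game has a Nash equilibrium in which, with probability one, $y_k=X(\omega)$ for all $k\ge K$.*

**Corollary 1.** *With two traders, binary types and the quadratic rule, every non-separable security has an aggregating Nash equilibrium on an open set of priors. This set contains a prior at which the security is non-separable.*

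To see this, let $T_1=T_2=\{0,1\}$ and take a state in the support of $\nu$ with $X\ne v$. By Definition 2, its two neighbours are in the support and pay on the other side of $v$. The fourth state then pays on the original side. So the effect of either type on $X$ changes sign with the other type. Hence $X=v'+d(\omega_1-t_1)(\omega_2-t_2)$ with $d\neq0$ and $t_1,t_2\in(0,1)$, which is the security of a product market.

The second result places no restriction on the security or on the number of types.

**Theorem 2.** *Fix finite type sets, a security $X$, a smooth scoring rule, $y_0$ and $\beta\in(0,1)$.*

- *For Lebesgue-almost every prior $\mu\in\Delta(\Omega)$, there is a mediated equilibrium in which $y_k\to X(\omega)$ almost surely.*
- *If $X$ is an event contract, there is such an equilibrium for every full-support prior.*

At a prior where $X$ is non-separable, these statements cannot be extended to all equilibria. Ignoring all messages and announcing $v$ forever remains an equilibrium there.

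## 4 Gradual Revelation

We explain Theorem 1 for two fair signs. Let $z_i$ be the public expectation of $x_i$, and suppose that the price is always $z_1z_2$. When Trader 1 moves his public expectation to $z_1$, he gives up $(x_1-z_1)^2z_2^2$ relative to his myopic best announcement. Trader 2 then moves $z_2$ to $z_2'$, and Trader 1 can collect $(x_1-z_1)^2(z_2')^2$ two periods later.

If $|z_2'|=|z_2|/\beta$, the loss and the discounted gain cancel, whatever his type and whatever he announced. Each trader is then willing to mix between honesty and bluffing. The mixing can be chosen so that both $|z_i|$ do grow by the factor $1/\beta$ in each round, until they reach $1$.

Geometric growth cannot start from zero, so the equilibrium needs an opening. Each trader first sends a very weak signal of his type through a tiny price change. Beliefs later jump by a large factor to the bottom of the geometric path. The prospect of this jump makes the future much more valuable than any immediate profit, so the traders are willing to pause and make small bets. These bets cancel any advantage from having sent one opening signal rather than the other.

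Finally, we perturb the speed of revelation so that every inequality needed for equilibrium becomes strict. The indifference conditions can then be restored in nearby markets by adjusting prices.

## 5 The Value of a Poll

For Theorem 2, we let traders trade, and we call a poll when they come close to a false agreement. The difficulty is to make the answers truthful, since a liar can profit from the wrong price he causes. The mediator therefore leaks the result slowly and asks the traders to bet on each leak.

A *gap* is an open interval between consecutive values of $X$. For a gap $g$, let $B_g(\omega)=1$ if $X(\omega)$ lies above $g$, and $B_g(\omega)=-1$ otherwise. Put $L=n(n+1)$.

**Definition 4.** A *poll* on $g$ with parameters $(N,\zeta,\lambda)$, started at price $p$, has three parts.

1. Each trader confidentially reports a type. The mediator evaluates $B_g$ at the reported profile and obtains $\hat B$.
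2. There are $N$ rounds, each consisting of $n$ consecutive bets. Let $\zeta_r=\zeta\beta^{L(N-r)/2}$. Before each bet of round $r$, the mediator publishes a signal $\xi\in\{-1,1\}$ with mean $\zeta_r\hat B$. The bet is at price $p+\lambda\zeta_r\xi$.
3. At the start of each later period, with probability $1/2$, the mediator publishes a last signal in $\{-1,1\}$ with mean $\hat B/2$, and the poll ends. Otherwise the mover repeats $p$.

The signals are independent given $\hat B$.

**Proposition 1.** *For every integer $j\ge1$ there are poll parameters and a number $\delta_j>0$, depending only on $j,X,s,\beta,n$, with the following property. Suppose that $[p-1/j,p+1/j]\subset g$ and that a trader's expectation of $X$ is within $\delta_j$ of $p$. Suppose also that the others report truthfully and follow the script, and that the reports affect later play only through the published signals. Then it is optimal for him to report truthfully and not to quit during the poll.*

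The signals strengthen just fast enough to offset discounting. Each round therefore costs a liar about the same present value, and enough rounds outweigh his gain from the last signal. The temptation to quit is only of the size of a single round. It is outweighed by the chance of being the first to trade on the last signal.

## 6 Concluding Remarks

Strategic behaviour is usually seen as an obstacle to information aggregation. Theorem 1 shows that it can also be the source of it: forward-looking traders can reveal everything in markets where myopic traders reveal nothing. Theorem 2 shows that, with mediated communication, no payoff structure is a robust obstacle.

The main open question is whether the conclusion of Theorem 2 holds without a mediator. The poll ties a trader to one report for many rounds, whereas an unmediated trader can revise his message at every turn. We also leave open perfect Bayesian versions of both theorems, and state spaces in which some combinations of types are impossible.

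## Appendix: Proofs

### A.1 Proof of Theorem 1

Take $v=0$. The positive constants $c,C$ depend only on $\beta$, $n$ and the $a_i,b_i$.

**Step 1: Beliefs.** For $\theta\in(0,1]$, trader $i$'s *points of level $\theta$* are the two roots of
$$z^2=\theta\big((b_i-a_i)z+a_ib_i\big).$$
They have opposite signs, and at level $1$ they are $-a_i$ and $b_i$. A point $z$ of level $\theta<\theta'$ satisfies $z^2<\theta'((b_i-a_i)z+a_ib_i)$, so it lies strictly between the points of level $\theta'$. In particular $z\in[-a_i,b_i]$, which gives $c\theta\le z^2\le C\theta$. If $z'$ has mean $z$ and takes values in the points of level $\theta'$, then
$$E[(z')^2]=\theta'\big((b_i-a_i)z+a_ib_i\big)=(\theta'/\theta)z^2. \tag{1}$$

Let $z_i$ be the public expectation of $x_i$ under $\mu^*$, initially $0$. Let $\pi(\cdot\mid z)$ be the distribution on $\{-a_i,b_i\}$ with mean $z$. Trader $i$ *moves to level $\theta'$* as follows. Write $z_i=\alpha^+z^++\alpha^-z^-$ as an average of the points of that level. Type $x$ sends message $\sigma\in\{+,-\}$ with probability
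$$\alpha^\sigma\pi(x\mid z^\sigma)/\pi(x\mid z_i).$$
These numbers sum to one because $\pi$ is affine in $z$. By Bayes' rule, message $\sigma$ has probability $\alpha^\sigma$ and leads to expectation $z^\sigma$, and the types remain independent. Below level $1$ both types use both messages. At level $1$ the message reveals the type.

We keep these mixing probabilities fixed when we perturb $(X,\mu)$. A trader sends a message by announcing the price attached to it.

**Step 2: The script.** Let $\rho=\beta^{n/(n-1)}$. The parameters are $\kappa\in(0,\rho)$, an integer $R\ge2$, and small $\varepsilon,\eta\ge0$. There are three phases.

1. *Opening.* Each trader moves to level $\kappa\rho^R$, using the prices $\pm\eta$.
2. *Settlement.* There are $2n$ consecutive bets, two for each trader. Their prices depend only on the opening messages.
3. *Revelation.* Number the next periods $k=1,\dots,n(R+1)$. In period $k$ the mover moves to level $\theta_k$.

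Afterwards everyone repeats the previous announcement.

Put $\theta_k=\kappa\rho^R$ for $k\le0$, put $\theta_k=1$ for $k>nR$, and let $\gamma_k=\rho\theta_{k+n}/\theta_k$. The remaining levels are determined by
$$\gamma_k=1+\varepsilon^k\quad(1\le k\le nR-n+1),\qquad \gamma_k=1-\varepsilon^k\quad(nR-n+2\le k\le nR).$$
At $\varepsilon=0$, round $r$ of the revelation phase has level $\rho^{R+1-r}$. So each trader's levels increase when $\varepsilon$ is small.

At a node of the script, let $p$ be the previous price and let $m_t$ be the expectation of $X$ of the mover's type $t$. His *slack* $V_t$ is his continuation payoff, in current value, minus $(m_t-p)^2$. In the last round type $t$ announces $m_t$. Thus the last price is $X(\omega)$, and $V_t=0$ in that round.

By Lemma 1 and backward induction, the script is a Nash equilibrium if the following conditions hold.

- **(a)** All prices lie in $Y$, and the two prices at any node differ.
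- **(b)** At every node before the last round, each type is indifferent between the available messages and has $V_t\ge0$.
- **(c)** At every node of the last round, for $t\ne t'$,
$$\beta^nE_t\big[(X(t,\omega_{-i})-X(t',\omega_{-i}))^2\big]\le(m_t-m_{t'})^2.$$

In (c), the right side is the cost of imitating $t'$. The left side bounds the later gain, because the price then stops at $X(t',\omega_{-i})$.

Consider a node of the revelation phase before the last round, with prices $y^\pm$. Let
$$W_t^\sigma=E_t[(m_t'-p')^2+V_t']$$
be type $t$'s expected payoff at his next turn after sending $\sigma$. Indifference means
$$V_t=\beta^nW_t^\sigma-(m_t-y^\sigma)^2\qquad\text{for both }\sigma. \tag{2}$$
Eliminating $V_t$ leaves two equations in $(y^+,y^-)$, one for each type. Their Jacobian determinant is $\pm4(m_t-m_{t'})(y^+-y^-)$. Wherever it is nonzero, the solution depends smoothly on the $m_t$ and $W_t^\sigma$.

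**Step 3: Revelation at $(X^*,\mu^*)$.** Let $i$ move in period $k$, and put $Z=\prod_{j\ne i}z_j\neq0$. Type $x$ has expectation $xZ$. Let $Z'$ be the same product at his next turn. By (1) and independence,
$$\beta^nE[(Z')^2]=\Gamma_kZ^2,\qquad \Gamma_k=\gamma_{k-n+1}\cdots\gamma_{k-1}.$$
There are three ranges:

- For $k<n$, $\Gamma_k=(\rho/\kappa)^{n-k}+O(\varepsilon)$.
- For $n\le k\le nR$, $\Gamma_k=1+\varepsilon^{k-n+1}+O(\varepsilon^{k-n+2})$.
- For $k>nR$ and $\varepsilon>0$, every factor is below $1$, so $\Gamma_k<1$.

The left side of (c) is $\Gamma_k$ times its right side. So (c) holds strictly when $\varepsilon>0$.

Now let $k\le nR$, and write the mover's new points as $z^\pm=u\pm e$. Suppose for the moment that the price in period $k+n-1$ equals $\prod_jz_j$ and that the slack in period $k+n$ is zero. Then $\beta^nW_x^\sigma=\Gamma_kZ^2(x-z^\sigma)^2$. Expanding the squares shows that (2) is solved by
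$$y^\pm=Z(u\pm\Gamma_ke),\qquad V_x=(\Gamma_k-1)Z^2\big((x-u)^2-\Gamma_ke^2\big). \tag{3}$$
The Jacobian is nonzero at this solution.

At $\varepsilon=0$ we have $\Gamma_k=1$ for $n\le k\le nR$. So backward induction confirms the supposition, and (3) is exact for every $k\le nR$. For small $\varepsilon$, define the prices by solving (2) backwards near this solution.

We claim that (3) then holds in period $k$ up to an error $O(\varepsilon^k)$. Assume this for later periods. The price in period $k+n-1$ then differs from $\prod_jz_j$ by $O(\varepsilon^k)$, and the slack in period $k+n$ is $O(\varepsilon^{k+1})$. Either discrepancy is zero if its period is in the last round. So $W_x^\sigma$ differs from the supposed value by $O(\varepsilon^k)$, and smooth dependence proves the claim.

For $n\le k\le nR$, since $n\geq 2$, we get
$$V_x=\varepsilon^{k-n+1}\big[Z^2(x-z^+)(x-z^-)+O(\varepsilon)\big].$$
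This is positive for small $\varepsilon>0$, because $x$ lies outside $[z^-,z^+]$. The prices are close to $\prod_jz_j$, which is a full-support average of $X^*$ and hence interior to $Y$.

For $k<n$, fix $\kappa$ and let $R\to\infty$ at $\varepsilon=0$. Then $u,e\to0$ while $\Gamma_k>1$ is fixed. For large $R$, (3) therefore gives $V_x>0$ and prices near $0$, which is interior to $Y$.

**Step 4: Opening and settlement.** We first compute payoffs at $(X^*,\mu^*)$ with $\varepsilon=\eta=0$, treating the opening messages as observed. Put $S=\rho^{R(n-1)}$. The notation $o(\cdot)$ refers to $R\to\infty$ with $\kappa$ fixed.

By (3), the prices in the first round of revelation are $o(\sqrt S)$. So trader $i$'s continuation payoff at his first move in that phase is
$$(xZ-p)^2+V_x=\Gamma_iZ^2x^2+o(S). \tag{4}$$
Here $\Gamma_i=(\rho/\kappa)^{n-i}$ and $Z^2\ge c\kappa^{n-i}S$, so the leading term is at least $cS$. Its distribution does not depend on $i$'s own opening message. That message therefore changes the expectation of (4) by only $o(S)$.

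Fix $i$ and the others' opening messages. Let $m,\tilde m$ be the expectations of $i$'s two types during settlement. They do not depend on his message, and $\Delta=m-\tilde m$ satisfies $\Delta^2\ge c\kappa^{n-1}S$. Place his two bets at the prices $m+\phi\Delta$ and $\tilde m+\psi\Delta$. Up to terms independent of his message and of $(\phi,\psi)$, they give his two types the payoffs
$$-\Delta^2\big(A\phi^2+A'(1-\psi)^2,\ \ A(1+\phi)^2+A'\psi^2\big),$$
where $A,A'>0$ depend only on $\beta,n,i$. The Jacobian of this map is nonsingular when $|\phi|,|\psi|<1/4$. By the inverse function theorem, such $(\phi,\psi)$ can produce any payoff change of norm at most $c\Delta^2$.

After message $-$, use $\phi=\psi=0$. After message $+$, choose $(\phi,\psi)$ to cancel the $o(S)$ difference for both types. This is possible for large $R$, and it affects no other trader. Each type is now indifferent between his opening messages, conditional on every profile of the others' messages. The distribution of that profile does not depend on his own message, so he is indifferent when he sends it.

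In the first two phases, all prices and all expectations of $X$ have square at most $C\kappa^{n-1}S$. So the expected gain or loss from any scripted move, and the gain from quitting, are at most $C\kappa^{n-1}S$. The number of these periods depends only on $n$. By (4), every slack in these phases is at least
$$cS-C\kappa^{n-1}S-o(S).$$
Choose $\kappa$ small and then $R$ large, so that this is positive.

**Step 5: Perturbation.** By the implicit function theorem, the revelation prices and then the settlement prices extend continuously to nearby values of $(\varepsilon,\eta,X,\mu)$, with all indifferences preserved. First fix a small $\varepsilon>0$. Then all slacks before the last round are positive, all prices before the last round are interior to $Y$, and (c) is strict.

The script has finitely many nodes. So these strict conditions, and the distinctness of the two prices at each revelation node, persist for a small $\eta>0$ and all $(X,\mu)$ near $(X^*,\mu^*)$. Conditions (a)–(c) follow. The initial price only adds a constant to the payoff of each type of Trader 1. ∎

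### A.2 Proof of Proposition 1

The positive constants $c,C$ do not depend on $N$, $\zeta$, $p$ or the trader's belief. Write $B=B_g(\omega)$, so that $B\cdot(X-p)=|X-p|\ge1/j$. Let $M$ bound the absolute current value of any continuation payoff. We take $\zeta\le1/2$.

**Step 1: One bet.** Fix a state with value $x$. Put $e=\lambda\zeta_r$ and $f_\pm=s(p\pm e,x)-s(p,x)$. The expected payoff of a bet is $(1-\beta^n)/2$ times
$$(f_++f_-)+\zeta_r\hat B(f_+-f_-).$$
Since $w$ is Lipschitz, $|f_++f_-|\le Ce^2$. If $e\le1/(2j)$, then $B(f_+-f_-)\ge ce$. Fix $\lambda$ small, and let the constants depend on it. The expected payoff is then at least $c\zeta_r^2$ if $\hat B=B$, and negative if $\hat B=-B$.

Number the periods of the poll $u=0,1,\dots$, and value all payoffs at period $LN$. Let $\zeta(u)=\zeta_r$ during round $r$, and $\zeta(u)=\zeta$ for $u\ge LN$. Put $d_u=\min\{1,\beta^{u-LN}\}$. The choice of $\zeta_r$ gives
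$$\zeta^2d_u\le\beta^{u-LN}\zeta(u)^2\le C\zeta^2d_u. \tag{5}$$

The $\zeta_r$ grow geometrically. So, before the last signal, the likelihood ratio between the two values of $\hat B$ of the signals published up to period $u$ is $1+O(\zeta(u))$. Set $\delta_j=\zeta_1$. Whatever the trader reports, his expectation of $X$ in period $u$ is then within $C\zeta(u)$ of $p$.

A pure plan consists of a report, a quitting period $\tau$, a quitting price and a strategy for after the poll. We set $\tau=\infty$ if he does not quit during the poll. By Lemma 1, we may assume that he quits at his expectation of $X$ and earns nothing afterwards. The plan's *twin* reports truthfully and otherwise takes the same actions at the same public histories.

**Step 2: A truthful trader loses by quitting.** By (5), quitting in period $u$ gains him at most $C\zeta^2d_u$. If he continues instead, completing a bet in progress costs at most $C\zeta^2d_u$. His later bets have nonnegative expected value, by Step 1.

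With probability at least $2^{-n}$, the last signal $\xi$ arrives exactly at his next turn in the third part of the poll. His expectation then differs from $p$ by
$$\left|\frac{E[X-p]+\tfrac12\xi E|X-p|}{1+\tfrac12\xi E[B]}\right|\ge\frac1{4j}$$
if $\zeta$ is small. By Lemma 1, his payoff after the poll is therefore worth at least $cd_u$.

Let $U^*$ be the best payoff from reporting truthfully and not quitting. We conclude that the twin earns at most
$$U^*-(c-C\zeta^2)\,E[d_\tau;\tau<\infty], \tag{6}$$
where the expectation is under truthful reporting.

**Step 3: The gain from lying.** We compare the plan with its twin state by state. If the report gives $\hat B=B$, their expected payoffs are equal. Consider a state with $\hat B=-B$, and let $P$ and $E$ refer to the twin in that state. Split the realized payoff into three parts.

The first part is the full payoff of every own bet whose signal is published by period $\tau$. Whether a bet is counted is decided before its signal is drawn. By Step 1 and (5), this part has expectation at most $0$ under the plan, and at least $cN\zeta^2P(\tau=\infty)$ under the twin.

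The second part is the payoff from quitting, minus the unplayed portion of the last counted bet. It vanishes if $\tau=\infty$, and otherwise has absolute value at most $C\beta^{\tau-LN}\zeta(\tau)$. It depends only on the history up to $\tau$, whose likelihood ratio is $1+O(\zeta(\tau))$. By (5), its two expectations differ by at most $C\zeta^2E[d_\tau;\tau<\infty]$.

The third part is the payoff after the poll. It vanishes unless $\tau=\infty$, an event that does not depend on the value of the last signal. For small $\zeta$, this event is at most twice as likely under the plan as under the twin. So the two expectations differ by at most $3MP(\tau=\infty)$.

Choose $\zeta$ small, and then $N$ with $cN\zeta^2\ge3M$. Averaging over states, the plan exceeds its twin by at most $C\zeta^2E[d_\tau;\tau<\infty]$. By (6), it earns at most $U^*$. ∎

### A.3 Proof of Theorem 2

**Step 1: The script.** A *node* $h$ is a history of the mediator's statements that ends at the start of a period, with no poll in progress. There are countably many nodes. Let $p_h$ be the current price.

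At a node in period $k$, the mediator publicly draws what happens next. For each gap $g$ and each $j\le k$, with probability $\chi_h(j,g)$ it starts a poll on $g$ with the parameters that Proposition 1 gives for $j$. Otherwise there is a *trade*. The mover $i$, of type $t$, draws a label $l\in T_i$ from a distribution $\sigma_h(t)$. The mediator publishes $l$, and the mover announces the price $m_l(h)$ defined below. The next node is written $hl$. In polls, everyone reports truthfully.

Let $\ell_h(\omega)>0$ be the likelihood of all past poll signals under truthful reporting. Given weights $q_h=(q_{h,i})_i\in\prod_i\Delta(T_i)$, define the public belief and the belief of type $t\in T_i$ by
$$\nu_h(\omega)\propto(\mu\ell_h)(\omega)\prod_{i'}q_{h,i'}(\omega_{i'}),\qquad
\nu_h^t(\omega_{-i})\propto(\mu\ell_h)(t,\omega_{-i})\prod_{i'\ne i}q_{h,i'}(\omega_{i'}).$$
Let $m_t(h)$ be the expectation of $X(t,\cdot)$ under $\nu_h^t$. By full support, these objects are well defined and continuous in $q_h$, even for types of weight zero.

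**Step 2: A fixed point.** The arrays $(\sigma,q,\chi)$ form a countable product of simplices, which is compact and convex. For any array, let $U_t(h)$ be the value of the following decision problem. Type $t$ starts at $h$ with belief $\nu_h^t$, and the others follow the script. He chooses his labels and reports, and at any turn he may instead announce any price and earn nothing afterwards. Bet prices are truncated to $Y$, which will not matter at the fixed point.

The value $U_t(h)$ is continuous in the array. Indeed, with a finite horizon it is the maximum of a jointly continuous function over a compact set of plans, and discounting makes the truncation error uniformly small.

For the mover's types, define
$$Q_t(h,l)=D(m_t(h),p_h)-D(m_t(h),m_l(h))+\beta U_t(hl).$$
The *regret* of label $l$ for type $t$ is $\max_{l'}Q_t(h,l')-Q_t(h,l)$. For $t\in T_i$, let $R_t(h)$ be the sum of the regrets for $t$ of all labels that trader $i$ sent on the way to $h$. We impose three requirements.

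1. The distribution $\sigma_h(t)$ uses only labels with zero regret for $t$.
2. The initial weights are uniform, and polls leave weights unchanged. A label $l$ from trader $i$ changes only his weights, to $q_{hl,i}(t)\propto q_{h,i}(t)\sigma_h(t)(l)$. If all these products vanish, $q_{hl,i}$ is unrestricted.
3. The poll probabilities are
$$\chi_h(j,g)=2^{-j}\Big\langle\operatorname{dist}(p_h,\mathbb R\setminus g)-\tfrac1j\Big\rangle\prod_i\prod_{t\in T_i}\Big\langle R_t(h)+\big\langle\delta_j-|m_t(h)-p_h|\big\rangle\Big\rangle, \tag{7}$$
where $\langle a\rangle=\min\{1,\max\{0,a\}\}$.

The probabilities in (7) sum to less than one, because $p_h$ lies in at most one gap. The requirements define a correspondence with a closed graph and nonempty convex values. By the theorem of Fan (1952) and Glicksberg (1952), such a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point. Fix one.

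**Step 3: The fixed point is an equilibrium.** Let type $t$ follow the script. By requirement 2, his posterior at every node he reaches is $\nu_h^t$. By requirement 1, $R_t(h)=0$ at these nodes. So (7) ensures that every poll he meets satisfies the hypotheses of Proposition 1, and following the script in that poll is optimal.

In a trade he uses a best label. This is at least as good as quitting, since $Q_t(h,t)\ge D(m_t(h),p_h)$. His choices therefore attain the maximum in Bellman's equation at every node he reaches. Payoffs are bounded and discounted, so he attains $U_t$ at the initial node. By Lemma 1, no strategy in the mediated game does better.

**Step 4: Prices converge to a consensus.** This step uses the summation argument of Ostrovsky (2012). Let $\mathcal F_k$ be the public information after period $k$. Put $\bar s_k=E\,s(y_k,X)$, and let $M_k=E[X\mid\mathcal F_{k-1},\omega_i]$, where $i$ moves in period $k$.

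From period $k$ on, every trader can secure $0$, and the mover can secure $E\,D(M_k,y_{k-1})$. In equilibrium, the sum of their continuation payoffs thus satisfies
$$\Psi_k:=\sum_{r\ge0}\beta^r(\bar s_{k+r}-\bar s_{k+r-1})\ge E\,D(M_k,y_{k-1}).$$
The partial sums $\sum_{k\le K}\Psi_k=\sum_r\beta^r(\bar s_{K+r}-\bar s_r)$ are bounded. Hence $M_k-y_{k-1}\to0$ almost surely.

Along trader $i$'s periods, $M_k\to E[X\mid\mathcal F_\infty,\omega_i]$. Prices are public, so this limit is $\mathcal F_\infty$-measurable and equals $v:=E[X\mid\mathcal F_\infty]$. Therefore $y_k\to v$. Moreover, the limit $\nu_\infty$ of the public beliefs either has $\nu_\infty(X=v)=1$, or makes $X$ non-separable with value $v$. It remains to show that the second case has probability zero.

**Step 5: Paths with infinitely many polls.** On such a path some gap $g$ is polled infinitely often, so $v$ lies in the closure of $g$. Each last signal multiplies the public odds of $B_g=1$ by $3$ or $1/3$. The public probability of $B_g=1$ is a convergent martingale, so its limit must be $0$ or $1$. Under $\nu_\infty$, the security then lies weakly on one side of its mean $v$. Hence $\nu_\infty(X=v)=1$.

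**Step 6: Generic priors.** On a path with finitely many polls, $\ell_h$ is eventually equal to a fixed function $\ell$. The product of the weights is proportional to $\nu_h/(\mu\ell)$. So the weights converge to some $q$, every $m_t(h)$ converges, and
$$\nu_\infty(\omega)\propto\mu(\omega)\ell(\omega)\prod_iq_i(\omega_i). \tag{8}$$

We claim that, for almost every $\mu$, no belief of the form (8) makes $X$ non-separable with a value $v\in X(\Omega)$. For an event contract this holds for every $\mu$, since a mean equal to an extreme value leaves no uncertainty.

In general, fix $\ell$, a value $v\in X(\Omega)$, the supports of the $q_i$, and a state $\omega^0$ in their product with $X(\omega^0)\ne v$. There are countably many such choices, and the list does not depend on $\mu$. Rescale so that $q_i(\omega_i^0)=1$, and consider the following polynomial in the remaining positive weights:
$$f(q)=\sum_{\omega\ne\omega^0}\mu(\omega)\ell(\omega)(X(\omega)-v)\prod_iq_i(\omega_i).$$
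Non-separability implies
$$\nabla f(q)=0,\qquad f(q)=-\mu(\omega^0)\ell(\omega^0)(X(\omega^0)-v).$$
The polynomial does not involve $\mu(\omega^0)$, and its critical values form a null set by Sard's theorem. By Fubini's theorem, the exceptional vectors $\mu\in(0,\infty)^\Omega$ form a null set. That set is a cone, so it is also null in the simplex. This proves the claim. Fix a prior that is not exceptional.

**Step 7: Types that disagree acquire regret.** We show that, on almost every path with finitely many polls, each type $t$ has either $m_t(h)\to v$ or $R_t(h)>0$ eventually.

Suppose not. Then there are a type $t\in T_i$, a number $\delta>0$ and a node $h_0$ such that the following public event $A$ has positive probability. Play passes through $h_0$, and from then on there is no poll, $R_t(h)=0$ and $|m_t(h)-p_h|\ge\delta$.

Fix $\eta\in(0,1)$. Since prices converge, there is $k_0$ such that
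$$A'=A\cap\{|y_k-y_{k-1}|\le\eta\text{ for all }k\ge k_0\}$$
has positive probability. By Lévy's zero-one law, there is a node $h$ after $h_0$ and after period $k_0$ at which $i$ moves and $P(A'\mid h)\ge1-\eta$. By Lemma 1, $U_t(h)\ge c\delta^2$.

Let type $t$ draw a fictitious type from $q_{h,i}$ and imitate it from $h$ on. The fictitious type and the others' types have joint distribution
$$q_{h,i}\otimes\nu_h^t\le\Lambda\nu_h,\qquad\Lambda=\left(\frac{\max\mu\ell_{h_0}}{\min\mu\ell_{h_0}}\right)^2.$$
So the imitation produces a path in $A'$ with probability at least $1-\Lambda\eta$.

Now let him switch to optimal play as soon as a poll starts or the imitation is about to use a label with positive regret. The resulting plan is optimal. On $A'$ he never switches, and he earns at most $C\eta$ because prices barely move. Elsewhere he earns at most $M$. Thus
$$c\delta^2\le U_t(h)\le C\eta+M\Lambda\eta.$$
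None of the constants depends on $\eta$, so this fails for small $\eta$.

**Step 8: Conclusion.** Consider a path with finitely many polls on which $X$ is non-separable at $\nu_\infty$. By Step 6, $v$ lies in a gap $g$. Choose $j$ with $\operatorname{dist}(v,\mathbb R\setminus g)>1/j$.

Since $p_h\to v$ and each $R_t$ is nondecreasing along the path, Step 7 shows that every factor in (7) is eventually bounded away from zero. The conditional probabilities of starting a poll therefore have an infinite sum. By the conditional Borel–Cantelli lemma, the paths on which this happens and only finitely many polls occur have probability zero.

Together with Step 5, this gives $\nu_\infty(X=v)=1$ almost surely. Hence $y_k\to X(\omega)$ almost surely. ∎
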